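# A short proof of the spin mass–charge theorem and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raulot proved the inequality $m\ge|Q|$ for charged spin manifolds with compact boundary or cylindrical ends. For a connected boundary or a single cylindrical end, he identified the source-free equality case as extremal Reissner–Nordström. We give one short proof of both results, using no earlier positive mass or mass rigidity theorem. At equality the metric is conformal to a flat one. We fill each boundary component with a ball and each cylindrical end with a point, and obtain Euclidean space. The same argument treats any number of cylindrical ends and gives the Majumdar–Papapetrou metrics in every dimension.

## 1. The theorem

Throughout, $(M^n,g)$ is a smooth, connected, complete spin manifold with $n\ge3$ and compact, possibly empty, boundary. Its scalar curvature is $R$, and $E$ is a smooth vector field. We write $\asymp$ for comparability up to positive constants, and $\omega$ for the area of the unit sphere $S^{n-1}$.

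An end is *asymptotically flat* if it has coordinates $\{r=|x|\ge r_0\}$ in which
$$g-\delta=O_2(r^{-\tau}),\qquad E=O_1(r^{-\tau-1}),\qquad \tau>\tfrac{n-2}2,$$
and $R$ and $\operatorname{div}E$ are integrable on it. We fix one such end, the *distinguished end*. Its mass and charge are
$$m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}r,\qquad Q=\frac1\omega\lim_{r\to\infty}\int_{S_r}E^i\frac{x^i}r .$$

An end is *cylindrical* if it has the form $[0,\infty)\times N$, with $(N,h)$ closed and connected, $g\asymp dt^2+h$, and $|E|$ bounded.

Let $\nu$ be the unit normal of $\partial M$ pointing into $M$, and let $H=\operatorname{div}_{\partial M}\nu$. A component $\Sigma$ of $\partial M$ has area $|\Sigma|$ and Yamabe constant
$$\mathcal Y(\Sigma)=\inf_{\gamma\in[g|_\Sigma]}|\Sigma|_\gamma^{-\frac{n-3}{n-1}}\int_\Sigma R_\gamma\,d\sigma_\gamma .$$

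**Theorem.** *Assume that*
$$R\ge(n-1)(n-2)|E|^2+2(n-1)|\operatorname{div}E|,\tag{1}$$
*and that each component $\Sigma$ of $\partial M$ satisfies $\mathcal Y(\Sigma)>0$ and*
$$H+(n-1)|g(E,\nu)|\le\Lambda:=|\Sigma|^{-\frac1{n-1}}\sqrt{\tfrac{n-1}{n-2}\,\mathcal Y(\Sigma)} .\tag{2}$$

**(a)** *Then $m\ge|Q|$.*

*Suppose further that, outside a compact set, $M$ is a finite disjoint union of asymptotically flat and cylindrical ends. Let $k\ge0$ be the number of boundary components and $\ell\ge0$ the number of cylindrical ends.*

**(b)** *We have $m=|Q|$ if and only if, up to isometry and the sign of $E$,*
$$M=\mathbb R^n\setminus\big(B_1\cup\dots\cup B_k\cup\{p_1,\dots,p_\ell\}\big),\qquad g=U^{\frac2{n-2}}\delta,\qquad E^\flat=\frac{d\log U}{n-2}.\tag{3}$$
*Here the $B_i$ are open round balls, and their closures and the points $p_j$ are pairwise disjoint. The smooth function $U>0$ is constant on each $\partial B_i$, tends to $\infty$ at each $p_j$, and tends to $1$ at infinity.*

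**(c)** *Let $\operatorname{div}E=0$, $k=1$ and $\ell=0$. Then $m=|Q|$ if and only if (3) holds with $B_1$ centred at $0$ and $U=1+m|x|^{2-n}$, $m\ge0$. This is the exterior of a coordinate sphere in extremal Reissner–Nordström space, which is Euclidean when $m=0$.*

**(d)** *Let $\operatorname{div}E=0$ and $k=0$. Then $m=|Q|$ if and only if (3) holds with*
$$U=1+\sum_{j=1}^\ell m_j|x-p_j|^{2-n},\qquad m_j>0,\qquad \sum_j m_j=m.$$
*This is Majumdar–Papapetrou space. For $\ell=1$ it is extremal Reissner–Nordström space.*

This contains the three main theorems of Raulot [R2].

- His Theorem 1 is (a) and (c). As in [R2, §6], its ends are finitely many and asymptotically flat. The final remark below shows that rigidity needs such a restriction.
- His Theorem 2 is the case $n=3$, since oriented 3-manifolds are spin and $\mathcal Y(S^2)=8\pi$.
- His Theorem 3 is (a) and the case $\ell=1$ of (d). His asymptotically cylindrical ends, on which $g$ and $E$ converge exponentially, are cylindrical in our sense.

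### Previous results

In dimension three the inequality is due to Gibbons–Hull [GH] and Gibbons–Hawking–Horowitz–Perry [GHHP], with the analysis supplied by Bartnik–Chruściel [BC]. Proofs without spinors are in [J, BHKKZ]. Equality was studied in [T, CRT, BHKKZ]. Hirsch and Zhang [HZ] recently obtained Majumdar–Papapetrou rigidity for general three-dimensional initial data without boundary, with asymptotically round cylindrical ends. They use Fredholm theory on the ends and a mapping degree argument.

In higher dimensions the spin inequality is due to Raulot [R1]. McCormick [M] removed the spin assumption for one asymptotically flat end, by reduction to the positive mass theorem. His results do not cover condition (2) or cylindrical ends.

The only earlier proof I know of the rigidity statements in all dimensions is that of [R2]. It uses one spinor to produce a Ricci-flat conformal metric. The boundary case then needs the equality case of the Bär–Hijazi inequality and Herzlich's rigidity theorem [He]. The cylindrical case needs the rigidity theorem of Cecchini–Zeidler [CZ], a limiting Killing spinor on the cross-section, the equality case of Friedrich's inequality, second-order conical asymptotics, and the rigidity theorem for conical singularities of Dai–Sun–Wang [DSW].

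### What is new

The proof below needs none of those further ingredients, nor the isomorphism theorem of [BC]. Lemmas 4 and 5, which are elementary, replace the two rigidity arguments. As a by-product, (b) and (d) allow several boundary components or cylindrical ends in all dimensions, with no convergence assumed along the cylinders. Part (b) also allows $\operatorname{div}E\ne0$.

Several ideas are borrowed. The modified connection is that of [GH, R1, R2], and Section 3 is a pared-down form of Witten's argument [W]. Using a full basis of spinors to obtain flatness is classical when $E=0$ [W, Ba]. In dimension three, the map $F$ of Section 5 goes back to Tod [T], and cylindrical ends are treated as punctures in [CRT, HZ].

## 2. Standard facts about spinors

Let $S$ be the spinor bundle, $\nabla$ its connection and $D$ the Dirac operator. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product and $\|\cdot\|$ for the norm of $L^2(M)$. Clifford multiplication by a vector $X$ is skew-adjoint, with square $-|X|^2$.

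The boundary Dirac operator is
$$A=\sum_{a=1}^{n-1}e_a\cdot\nu\cdot\nabla_{e_a}-\tfrac12H,$$
where $(e_a)$ is an orthonormal frame of $\partial M$. It is self-adjoint and anticommutes with $\nu$. Up to sign, its eigenvalues are those of the intrinsic Dirac operator of $\partial M$. A spinor satisfies the *Atiyah–Patodi–Singer (APS) condition* if its boundary value lies in the negative spectral subspace of $A$. Let $\mathcal C$ be the space of smooth compactly supported spinors that satisfy this condition.

Trivialize $S$ on the distinguished end using the orthonormal frame $(g^{-1/2})_{ij}\partial_j$. Fix a cutoff $\chi$ supported in that end and equal to $1$ near infinity. Call a spinor *admissible* if it has the form
$$\varphi=\chi\phi+\xi,\qquad \phi\text{ constant},\quad \xi\in\mathcal C .$$
Then $\nabla\varphi$ and $|E|\varphi$ are $O(r^{-\tau-1})$, so they lie in $L^2$.

We use three standard facts.

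**(S1) The Lichnerowicz–Witten formula** [W, Ba, He]. For admissible $\varphi$,
$$\int_M\Big(|\nabla\varphi|^2-|D\varphi|^2+\tfrac R4|\varphi|^2\Big)=\tfrac{n-1}2\,\omega m|\phi|^2+\int_{\partial M}\big\langle A\varphi+\tfrac H2\varphi,\varphi\big\rangle .$$

**(S2) The Bär–Hijazi inequality** [Bä, Hi]. On each boundary component, every eigenvalue $\lambda$ of $A$ satisfies $|\lambda|\ge\Lambda/2$. In particular $A$ is invertible, so the APS condition is its own adjoint condition.

**(S3) Elliptic regularity** [BB, §7.2 and Theorem 7.17]. Let $P$ be $D$ plus a smooth endomorphism, and let $A$ be invertible. If $\eta\in L^2$ is orthogonal to $P\mathcal C$, then $\eta$ is smooth up to the boundary, satisfies the APS condition, and solves $P^*\eta=0$.

## 3. The inequality

Define
$$\nabla^E_X=\nabla_X+T_X,\qquad T_X\varphi=\tfrac12X\cdot E\cdot\varphi+\tfrac{n-1}2g(E,X)\varphi,\qquad D^E\varphi=D\varphi-\tfrac12E\cdot\varphi .$$
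The formal adjoint of $D^E$ is $D^{-E}$. Put $H_E=H-(n-1)g(E,\nu)$, so that $H_E\le\Lambda$ by (2). All hypotheses are unchanged when $E$ is replaced by $-E$.

At a given point, choose an orthonormal basis with $E=|E|e_1$. Then $T_{e_1}=\frac{n-2}2|E|$. For $i>1$, $T_{e_i}=\frac12|E|\,e_i\cdot e_1$ is $\frac12|E|$ times a skew-adjoint isometry. In particular,
$$X(|\varphi|^2)=2\langle\nabla^E_X\varphi,\varphi\rangle-(n-2)g(E,X)|\varphi|^2.\tag{4}$$

**Lemma 1.** *For admissible $\varphi=\chi\phi+\xi$,*
$$\|\nabla^E\varphi\|^2+\tfrac12\int_{\partial M}(\Lambda-H_E)|\varphi|^2\le\|D^E\varphi\|^2+\tfrac{n-1}2\,\omega(m+Q)|\phi|^2.\tag{5}$$

*Proof.* We have
$$\begin{aligned}
\textstyle\sum_i|T_{e_i}\varphi|^2&=\tfrac{(n-2)^2+n-1}4|E|^2|\varphi|^2,\\
\textstyle2\sum_i\langle\nabla_{e_i}\varphi,T_{e_i}\varphi\rangle&=-\langle D\varphi,E\cdot\varphi\rangle+\tfrac{n-1}2E(|\varphi|^2),\\
|D^E\varphi|^2&=|D\varphi|^2-\langle D\varphi,E\cdot\varphi\rangle+\tfrac14|E|^2|\varphi|^2 .
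\end{aligned}$$
Combining these and using (1),
$$\begin{aligned}
|\nabla^E\varphi|^2-|D^E\varphi|^2&=|\nabla\varphi|^2-|D\varphi|^2+\tfrac{(n-1)(n-2)}4|E|^2|\varphi|^2+\tfrac{n-1}2E(|\varphi|^2)\\
&\le|\nabla\varphi|^2-|D\varphi|^2+\tfrac R4|\varphi|^2+\tfrac{n-1}2\operatorname{div}(|\varphi|^2E).
\end{aligned}$$
Now integrate and apply (S1). The integral of $\operatorname{div}(|\varphi|^2E)$ is $\omega Q|\phi|^2-\int_{\partial M}g(E,\nu)|\varphi|^2$. The APS condition and (S2) give $\int_{\partial M}\langle A\varphi,\varphi\rangle\le-\frac12\int_{\partial M}\Lambda|\varphi|^2$. This proves (5). ∎

**Lemma 2.** *The space $D^E\mathcal C$ is dense in $L^2$.*

*Proof.* Let $\eta\in L^2$ be orthogonal to it. By (S3), $\eta$ is smooth, satisfies the APS condition, and solves $D^{-E}\eta=0$. By completeness there are compactly supported cutoffs $\chi_j$ with $\sup|d\chi_j|\to0$, equal to $1$ on compact sets that contain $\partial M$ and exhaust $M$. Applying (5) for $-E$ to $\chi_j\eta\in\mathcal C$ gives
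$$\|\nabla^{-E}(\chi_j\eta)\|\le\|\nabla\chi_j\cdot\eta\|\to0 .$$
Hence $\nabla^{-E}\eta=0$.

If $\eta\ne0$, then $\eta$ has no zeros, and (4) gives $d\log|\eta|^2=(n-2)E^\flat=O(r^{-1-\tau})$. So $|\eta|$ is bounded below by a positive constant on the distinguished end. This contradicts $\eta\in L^2$. ∎

**Proof of (a).** Fix a constant spinor $\phi\neq0$. Since $D^E(\chi\phi)\in L^2$, Lemma 2 gives admissible spinors
$$\varphi_j=\chi\phi+\xi_j\quad\text{with}\quad\|D^E\varphi_j\|\to0.\tag{6}$$
Then (5) yields $m+Q\ge0$. Replacing $E$ by $-E$ yields $m-Q\ge0$. ∎

## 4. Equality gives a flat conformal metric

In Sections 4 and 5 we assume $m=|Q|$, and choose the sign of $E$ so that $m+Q=0$.

**Lemma 3.** *We have $H_E=\Lambda$ on $\partial M$. There is a smooth function $f$, with $df=-E^\flat$ and $f\to0$ in the distinguished end, such that $\bar g=e^{2f}g$ has a global parallel orthonormal coframe.*

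*Proof.* We first record two Poincaré inequalities for $\xi\in\mathcal C$. On the distinguished end, (4) gives
$$\big|\partial_r|\xi|\big|\le C|\nabla^E\xi|+Cr^{-1-\tau}|\xi|$$
almost everywhere on each ray. Since $\xi$ vanishes near infinity, Gronwall's lemma gives $|\xi(ry)|\le C\int_r^\infty|\nabla^E\xi|(sy)\,ds$ for $y\in S^{n-1}$. By Cauchy–Schwarz with weight $s^{n-1}$,
$$\int_{S^{n-1}}|\xi(ry)|^2\,dy\le Cr^{2-n}\|\nabla^E\xi\|^2.\tag{7}$$

Next, let $K$ be a compact connected smooth domain containing a coordinate sphere of that end. Then
$$\|\xi\|_{H^1(K)}\le C_K\|\nabla^E\xi\|.\tag{8}$$
Otherwise there is a sequence with $H^1(K)$-norm one and $\|\nabla^E\xi\|\to0$. By Rellich's theorem a subsequence converges in $L^2(K)$, and hence in $H^1(K)$. The limit is a nonzero $\nabla^E$-parallel spinor on $K$. By (7) it vanishes on the coordinate sphere, which is impossible.

Now take the spinors (6). Since $m+Q=0$, both terms on the left of (5) tend to zero. By (8) applied to $\xi_i-\xi_j$, the $\varphi_j$ converge in $H^1_{\rm loc}$, up to the boundary. The limit $\Phi$ is $\nabla^E$-parallel, hence smooth. By the trace theorem and (7),
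$$\int_{\partial M}(\Lambda-H_E)|\Phi|^2=0,\qquad\int_{S^{n-1}}|\Phi-\chi\phi|^2(ry)\,dy\le Cr^{2-n}\|\nabla^E(\chi\phi)\|^2 .$$
So $\Phi$ is asymptotic to $\phi$. It is therefore nonzero and, being parallel, has no zeros. This gives $H_E=\Lambda$.

Let $\phi$ run through a basis of constant spinors. The resulting parallel spinors $\Phi_\alpha$ are linearly independent, so they form a global frame of $S$.

By (4), $f=\frac2{n-2}\log|\Phi_1|$ satisfies $df=-E^\flat$. On every asymptotically flat end $df=O(r^{-1-\tau})$, so $f$ has a finite limit there. Subtract a constant to make this limit zero on the distinguished end.

Under the usual identification of spinor bundles, the spin connection of $\bar g=e^{2f}g$ is [Hi]
$$\bar\nabla_X\varphi=\nabla_X\varphi-\tfrac12X\cdot\nabla f\cdot\varphi-\tfrac12X(f)\varphi=\nabla^E_X\varphi+\tfrac{n-2}2X(f)\varphi .$$
So the spinors $e^{-(n-2)f/2}\Phi_\alpha$ form a $\bar\nabla$-parallel frame, and parallel transport around any loop fixes every spinor. Parallel transport respects Clifford multiplication, and a vector is determined by its Clifford action. Hence it also fixes every tangent vector. Thus $\bar g$ has trivial holonomy. ∎

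In particular $\bar g$ is flat. We regard the coframe as a parallel, hence closed, $\mathbb R^n$-valued one-form $\theta$. Any local primitive $F$ of $\theta$ is a local isometry from $\bar g$ to the Euclidean metric.

## 5. Filling the holes

**Lemma 4 (boundary components).** *On each component $\Sigma$ of $\partial M$, the function $f$ is constant. A primitive of $\theta$ maps a collar of $\Sigma$ isometrically onto a shell $\{a\le|x|<a+\varepsilon\}$ with $a>0$.*

*Proof.* For the metric $\bar g$, the mean curvature and area element of $\Sigma$ are
$$\bar H=e^{-f}\big(H+(n-1)\nu(f)\big)=e^{-f}\Lambda,\qquad d\bar\sigma=e^{(n-1)f}d\sigma .$$
Hence $\int_\Sigma\bar H^{n-1}d\bar\sigma=\Lambda^{n-1}|\Sigma|$.

Let $\mathring{\mathrm{II}}$ be the trace-free second fundamental form for $\bar g$, and put $v=|\Sigma|_{\bar g}^{(n-3)/(n-1)}$. The definition of $\mathcal Y$, the Gauss equation in a flat metric, and Hölder's inequality give
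$$v\,\mathcal Y(\Sigma)+\int_\Sigma|\mathring{\mathrm{II}}|^2d\bar\sigma\ \le\ \tfrac{n-2}{n-1}\int_\Sigma\bar H^2d\bar\sigma\ \le\ \tfrac{n-2}{n-1}\Lambda^2|\Sigma|^{\frac2{n-1}}\,v\ =\ v\,\mathcal Y(\Sigma).$$
So $\Sigma$ is umbilic. By the Codazzi equation $\bar H$ is constant, and therefore so is $f|_\Sigma$.

Put $a=(n-1)/\bar H>0$. The $\bar g$-unit normal satisfies $\bar\nabla_X\bar\nu=X/a$ for $X\in T\Sigma$. So $F=a\,\theta(\bar\nu)$ satisfies $dF=\theta$ along $\Sigma$, and it is a local isometry from $\Sigma$ to the sphere $\{|x|=a\}$. Since $\Sigma$ is closed and connected and the sphere is simply connected, $F$ is an isometry.

A collar retracts onto $\Sigma$, so $F$ extends to a primitive of $\theta$ on it. Along the normal geodesics, $F(\exp_y s\bar\nu)=(1+s/a)F(y)$. This identifies a thin collar with a shell. ∎

**Lemma 5 (cylindrical ends).** *Let $Z=[0,\infty)\times N$ be a cylindrical end. Then one of the following holds.*

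1. *The metric $\bar g$ is complete on $Z$.*
2. *We have $f\to-\infty$ as $t\to\infty$. A primitive $F$ of $\theta$ maps a neighbourhood of infinity in $Z$ isometrically onto a punctured ball $\{0<|x|<\varepsilon\}$, and $F\to0$ exactly when $t\to\infty$.*

*Proof.* Fix $y_0\in N$ and put $w(t)=e^{f(t,y_0)}$. Since $|df|=|E|$ is bounded and $N$ has finite diameter,
$$e^f\asymp w(t),\qquad\bar g\asymp w(t)^2(dt^2+h),\qquad w(t)\asymp\int_t^{t+1}w .$$
If $\int_0^\infty w=\infty$, the first alternative holds. Assume therefore that $\int_0^\infty w<\infty$. Then $w\to0$, so $f\to-\infty$.

The $\bar g$-diameter of the tail $\{t\ge T\}$ is at most $C\int_T^\infty w$, which tends to zero. So the metric completion of $(Z,\bar g)$ is a compact length space $Z\cup\{p\}$, with one point added at $t=\infty$.

Every loop in $Z$ is homotopic to loops in the slices $\{t\}\times N$ of $\bar g$-length $O(w(t))$. Hence the periods of $\theta$ vanish, and $\theta=dF$ on $Z$. The map $F$ is 1-Lipschitz, so it extends to $p$. Normalize it by $F(p)=0$.

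Let $\rho$ be the distance to $p$, and set
$$\varepsilon=\min_{\{t=0\}}\rho>0,\qquad W=\{z\in Z:\rho(z)<\varepsilon\}.$$
By compactness, each $z\in W$ is joined to $p$ by a shortest path. Until it reaches $p$, this path stays in $W$, away from $\partial Z$, so it is a geodesic. Thus $F$ maps it to a straight segment of length $\rho(z)$ ending at $0$. Therefore
$$|F|=\rho\quad\text{on }W .$$

It follows that $F:W\to\{0<|x|<\varepsilon\}$ is a proper local isometry, hence a covering map. The set $W$ is connected, because it contains a connected tail $\{t\ge T\}$ and every one of these shortest paths enters that tail. The punctured ball is simply connected because $n\ge3$. So $F$ is an isometry. ∎

## 6. Proof of (b), (c) and (d)

**Equality implies (3).** Use Lemma 4 to glue a Euclidean ball to each boundary component of $(M,\bar g)$. Use Lemma 5 to add a point to each cylindrical end on which $\bar g$ is incomplete. Leave all other ends as they are. The metric $\bar g$ is complete on those ends; for the asymptotically flat ones, this holds because $f$ is bounded there.

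The result is a smooth, connected, complete flat manifold $\widehat M$ without boundary. The gluing maps are primitives of $\theta$, so $\theta$ extends to a parallel coframe on $\widehat M$. Hence $\widehat M=\mathbb R^n/\Gamma$, where $\Gamma\cong\mathbb Z^d$ is a discrete group of translations.

Balls of radius $s$ in this quotient have volume $O(s^{n-d})$. On the distinguished end $\bar g\asymp\delta$, so large balls have volume at least $cs^n$. Thus $d=0$ and $\widehat M=\mathbb R^n$.

Since $\mathbb R^n$ has one end, the distinguished end is the only one left unfilled. So there was no other asymptotically flat end, and every cylindrical end received a point. The added balls are round balls of $\mathbb R^n$, because a local isometry from a Euclidean ball into $\mathbb R^n$ is the restriction of a rigid motion.

Setting $U=e^{-(n-2)f}$ gives (3). Lemmas 3, 4 and 5 give the stated properties of $U$.

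**(3) implies equality.** Put $f=-\frac1{n-2}\log U$, so that $df=-E^\flat$ and $e^{2f}g$ is Euclidean. The function $f$ has a finite limit on the distinguished end, so this end is the one at Euclidean infinity. In its given chart, $f=O_2(r^{-\tau})$ and
$$e^{2f}g_{ij}=g_{ij}+2f\delta_{ij}+O_1(r^{-2\tau}).$$
The mass integrand of $e^{2f}g$ is therefore that of $g$ plus $-2(n-1)\partial_rf+O(r^{-2\tau-1})$. Since $2\tau+1>n-1$, the Euclidean metric has mass $m+Q$ in this chart. Mass does not depend on the chart [Ba], so $m+Q=0$. With (a), this gives $m=|Q|$.

This proves (b), and also the "if" parts of (c) and (d).

**The source-free case.** Suppose $m+Q=0$ and $\operatorname{div}E=0$. By (3),
$$\iota_E\,d\mathrm{vol}_g=\tfrac1{n-2}\,\iota_{\nabla^\delta U}\,d\mathrm{vol}_\delta .\tag{9}$$
So $U$ is harmonic for the Euclidean metric.

In case (c), centre the ball at the origin. The function $U$ is constant on its boundary and tends to $1$ at infinity. By the maximum principle, $U=1+c|x|^{2-n}$ for some constant $c$. Computing the flux at infinity from (9) gives $c=-Q=m$.

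In case (d), Bôcher's theorem says that near $p_j$ the positive harmonic function $U$ equals $m_j|x-p_j|^{2-n}$ plus a smooth harmonic function. Here $m_j>0$, because $U\to\infty$ at $p_j$. The function $U-1-\sum_jm_j|x-p_j|^{2-n}$ then extends harmonically to $\mathbb R^n$ and tends to zero, so it vanishes. Again (9) gives $\sum_jm_j=-Q=m$. ∎

**Remark.** The hypothesis $\ell=0$ in (c) cannot be dropped. Let $G(\cdot,p)$ be the Dirichlet Green function of $\{|x|>1\}$. On $\{|x|\ge1\}\setminus\{p\}$, define $g$ and $E$ by (3) with $U=1+|x|^{2-n}+\epsilon G(x,p)$. Since $U$ is harmonic, (1) holds with equality. For small $\epsilon>0$ we have $g(E,\nu)<0$ on the round boundary, so (2) holds with equality too. By (b), $m=|Q|$, although this manifold has two ends.
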